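\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,enumerate,palatino,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dig}{\operatorname{dig}}
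\newcommand{\eps}{\varepsilon}

\title{Finite groups whose saturated transfer systems \\ are linear isometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is called \emph{saturated} if each of its saturated transfer systems comes from a linear isometries operad. We prove E.~Aitken's conjecture that saturated groups are Abelian. We also prove that an Abelian group of rank two is saturated whenever the primes dividing its order exceed an absolute constant; E.~MacBrough had shown this with a bound growing like a tower of exponentials in the length of the Sylow subgroups. Consequently, a finite group whose order has no prime divisor below $10^6$ is saturated if and only if it is a product of two cyclic groups.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group. The norm maps carried by a commutative $G$-ring spectrum are governed by the $N_\infty$ operads of A.~Blumberg and M.~Hill \cite{BH}, and the homotopy type of such an operad is recorded by a relation on the subgroups of $G$ called a transfer system \cite{BBR,rubin}. The transfer system of a linear isometries operad is always \emph{saturated}, but J.~Rubin \cite{rubin} found saturated transfer systems that do not arise in this way. Those that do are called \emph{linear isometric}. Following E.~Aitken \cite{aitken}, we call the group $G$ \emph{saturated} if all saturated $G$-transfer systems are linear isometric.

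Rubin proved that cyclic $p$-groups are saturated, and conjectured the same for cyclic groups whose order has only large prime divisors. For primes $p,q>3$, U.~Hafeez, P.~Marcus, K.~Ormsby, and A.~Osorno \cite{HMOO} confirmed this for $C_{pq^n}$, and J.~Bannwart \cite{bannwart} for $C_{p^mq^n}$. E.~MacBrough \cite{mac} proved it for all cyclic groups of order prime to $6$; see \cite{CGM} for further work on cyclic groups. MacBrough also showed that a saturated Abelian group has rank (minimal number of generators) at most two. Conversely, he showed that an Abelian group of rank two is saturated if $p\ge f(n)$ for each Sylow subgroup of order $p^n$, where his estimate for $f(n)$ is a tower of exponentials of height $n+1$. Two questions remain:
\begin{enumerate}[(1)]
\item Can a non-Abelian group be saturated?
\item In rank two, do the primes have to grow with the exponents?
\end{enumerate}
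Xia \cite{xia} excluded the minimal non-Abelian $p$-groups for odd $p$. Aitken excluded the Hamiltonian groups and the non-Abelian symmetric and alternating groups, and conjectured that the answer to (1) is no \cite[Conjecture 4.2]{aitken}. We answer both questions in the negative.

\begin{theorem}[see Theorem \ref{abelian} and Proposition \ref{small}]\label{introA}
A saturated finite group is either cyclic of prime power order, or Abelian of rank at most two and of order prime to $6$. Its Sylow $5$-subgroup is cyclic, and so is its Sylow $7$-subgroup unless that is the whole group.
\end{theorem}

\begin{theorem}[see Theorem \ref{ranktwo}]\label{introB}
Let $G$ be a finite Abelian group of rank at most two and of order prime to $6$. If the Sylow $p$-subgroup of $G$ is cyclic for every $p<10^6$, then $G$ is saturated.
\end{theorem}

In particular, $C_{p^m}\times C_{p^n}$ is saturated for all $m$ and $n$ once $p>10^6$. Combining the two theorems with Rubin's result for cyclic $p$-groups \cite[Theorem 5.18]{rubin} gives the following classification.

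\begin{corollary}
Let $G$ be a finite group.
\begin{enumerate}[(1)]
\item If all prime divisors of $|G|$ exceed $10^6$, then $G$ is saturated if and only if it is Abelian of rank at most two.
\item If $2$ or $3$ divides $|G|$, then $G$ is saturated if and only if it is cyclic of prime power order.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not obtain a complete list of saturated groups. The undecided ones are Abelian of rank two and have a noncyclic Sylow $p$-subgroup for some $7\le p<10^6$. The constant $10^6$ has not been optimized, but Theorem \ref{introA} shows that the hypothesis of Theorem \ref{introB} cannot be dropped at $5$ or at $7$. Nor can the final answer be a condition on each Sylow subgroup separately: $C_7\times C_7$ is saturated (Example \ref{seven}), whereas $C_7\times C_7\times C_q$ is not, for any prime $q$.
\end{remark}

\subsection*{Organization}
Section \ref{sec:trans} translates the problem into character theory, and Section \ref{sec:obs} proves Theorem \ref{introA}. In Section \ref{sec:mark} we reduce Theorem \ref{introB} to the existence of a system of cosets, called a marking, in each Sylow subgroup. Section \ref{sec:plane} constructs one marking of the $p$-adic plane, which serves for all Abelian $p$-groups of rank two at once.

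\section{Transfer systems and linear isometries}\label{sec:trans}

\subsection{Saturated transfer systems}

\begin{definition}
A \emph{$G$-transfer system} is a conjugation-invariant partial order $\to$ on the subgroups of $G$ such that $K\to H$ implies $K\le H$ and $K\cap M\to M$ for all $M\le H$. It is \emph{saturated} if $K\to H$ also implies $M\to H$ for all $K\le M\le H$.
\end{definition}

Let $\cH$ be a collection of subgroups that is closed under conjugation. For $K\le H$, write $K\to_\cH H$ if every member of $\cH$ contained in $H$ is contained in $K$. The next lemma is a form of the known description of saturated transfer systems by their cofibrant subgroups; compare \cite{bao} and \cite[\S2]{mac}.

\begin{lemma}\label{families}
The saturated $G$-transfer systems are exactly the relations $\to_\cH$.
\end{lemma}

\begin{proof}
The axioms are immediate for $\to_\cH$. Conversely, let $\to$ be saturated. The subgroups $K$ with $K\to H$ are closed under intersection, so there is a least one, $H^\circ$. By saturation, $K\to H$ if and only if $H^\circ\le K\le H$. Transitivity gives $H^{\circ\circ}=H^\circ$, and restriction gives $M^\circ\le H^\circ$ for $M\le H$. Thus $H^\circ$ is the largest member of $\cH=\{M^\circ\mid M\le G\}$ contained in $H$, and $\to$ equals $\to_\cH$.
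\end{proof}

\subsection{Linear isometries operads}
A \emph{$G$-universe} $U$ is a sum of countably infinitely many copies of a finite-dimensional real orthogonal representation with a nonzero fixed vector. We write $\to_U$ for the transfer system of its linear isometries operad $\cL(U)$. All we need to know about it is the following.

\begin{prop}[{\cite[Theorem 4.18]{BH}}]\label{criterion}
For $K\le H\le G$, we have $K\to_U H$ if and only if $\operatorname{Ind}_K^H\operatorname{Res}^G_KU$ embeds $H$-equivariantly in $U$.
\end{prop}

Let $S_H\subseteq\Irr(H)$ be the set of irreducible characters of $H$ occurring in $U\otimes\CC$. It contains the trivial character and is closed under complex conjugation. By Frobenius reciprocity, $K\to_UH$ if and only if $S_H$ contains every irreducible character lying over a member of $S_K$. In particular, if $K$ is normal in $H$ and acts trivially on $U$, then
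\begin{equation}\label{full}
K\to_U H\iff S_H=\Irr(H/K).
\end{equation}

Now let $G$ be Abelian, and write its character group $A\cong G$ additively. The sets $S=S_G$ that occur are the \emph{index sets}, meaning the subsets of $A$ with $0\in S=-S$. In terms of annihilators, Proposition \ref{criterion} says that $K\to_UH$ if and only if $S+H^\perp=S+K^\perp$.

\begin{definition}
An index set $S$ \emph{realizes} a collection $\cC$ of subgroups of $A$ if, for all $N\le M\le A$,
\[
S+N=S+M\iff\text{every member of $\cC$ that contains $N$ also contains $M$.}
\]
\end{definition}

By Lemma \ref{families}, an Abelian group $G$ is saturated if and only if every collection $\cC$ is realized by an index set. Note also that a subgroup of a saturated Abelian group is saturated: regard a collection $\cH$ in the subgroup as a collection in $G$, and restrict a universe that realizes it.

\section{Obstructions to saturation}\label{sec:obs}

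\subsection{Saturated groups are Abelian}
As in the strategy of Xia and Aitken \cite[\S4]{aitken}, we look for an obstruction inside a small subgroup. The subgroup has to be chosen so that conjugation in $G$ does not interfere, and the following lemma isolates what is needed.

\begin{lemma}\label{induced}
Let $x\in G$ have order a power of the prime $p$. Let $L\le G$ be a subgroup that is normalized by $x$, contains $x^p$, and contains no $G$-conjugate of $x$. Suppose that every linear character of $\langle x^p\rangle$ extends to a linear character of $L$ that is not fixed by $x$. Then $G$ is not saturated.
\end{lemma}

\begin{proof}
Let $\cH$ be the conjugacy class of $H=\langle x\rangle$, and suppose that $\to_\cH$ equals $\to_U$. Since $1\to_\cH L$, we have $S_L=\Irr(L)$ by \eqref{full}. Given $\chi\in\Irr(H)$, extend $\chi|_{\langle x^p\rangle}$ to a linear character $\theta$ of $L$ not fixed by $x$, and let $w\in U\otimes\CC$ be a nonzero $\theta$-eigenvector. Then $w,xw,\dots,x^{p-1}w$ are eigenvectors for $p$ distinct characters of $L$, so
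\[
w'=\sum_{i=0}^{p-1}\chi(x)^{-i}x^iw\ne0.
\]
Since $x^pw=\chi(x)^pw$, we get $xw'=\chi(x)w'$. Hence $S_H=\Irr(H)$ and $1\to_UH$. This contradicts $H\in\cH$.
\end{proof}

The second obstruction extends Rubin's argument for $C_{pq}$ with $p\le3$ \cite[\S5]{rubin}.

\begin{lemma}\label{twothree}
Suppose that $G$ has a cyclic normal subgroup $N$ of order $2$, $3$, or $4$, and a subgroup $C$ with $N\not\le C$ and $C\not\le N$. Then $G$ is not saturated.
\end{lemma}

\begin{proof}
Let $\cH$ consist of the subgroups of $N$ and the conjugates of $NC$, and suppose that $\to_\cH$ equals $\to_U$. A group of order $2$ or $3$ has only one nontrivial irreducible character up to complex conjugation. Applying \eqref{full} along the composition series of $N$, we see that $N$ acts trivially on $U$. As $C\cap N\to_\cH C$, we have $S_C=\Irr(C/C\cap N)$, and so $S_{NC}=\Irr(NC/N)$. Thus $N\to_UNC$, contradicting $NC\in\cH$.
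\end{proof}

\begin{theorem}\label{abelian}
A saturated finite group $G$ is Abelian. If $2$ or $3$ divides $|G|$, then $G$ is cyclic of prime power order.
\end{theorem}

\begin{proof}
The three classical theorems used below can be found in \cite[Chapters 5 and 7]{gor}.

\textbf{Step 1: $G$ is nilpotent.} Otherwise $G$ has no normal $q$-complement for some prime $q$. By Frobenius's normal complement theorem, there is a $q$-subgroup $Q$ such that $N_G(Q)/C_G(Q)$ is not a $q$-group. So some element $x$ of $p$-power order, with $p\ne q$, normalizes $Q$ without centralizing it. Replacing $x$ by a power, we may assume that $x^p$ centralizes $Q$. By Burnside's theorem on coprime automorphisms, $x$ acts nontrivially on the Frattini quotient of $Q$, so it moves some linear character of $Q$. The group $L=Q\times\langle x^p\rangle$ has no element of order $|x|$. Thus Lemma \ref{induced} applies, a contradiction.

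\textbf{Step 2: the primes $2$ and $3$.} Suppose that $p\in\{2,3\}$ divides $|G|$. By Step 1, $G$ has a central subgroup of order $p$, and by Lemma \ref{twothree} it has no other subgroup of prime order. A $p$-group with a unique subgroup of order $p$ is cyclic or generalized quaternion. A generalized quaternion group has two distinct cyclic subgroups of order $4$, one of them normal, and is therefore excluded by Lemma \ref{twothree}.

\textbf{Step 3: odd primes.} It remains to exclude a non-Abelian Sylow $p$-subgroup $P$ with $p$ odd. Since $P$ is a direct factor of $G$, the $G$-conjugates of its elements are their $P$-conjugates. Choose $y\in P$ whose image in $P/Z(P)$ is central of order $p$, and choose $x\in P$ not commuting with $y$. Then $c=[x,y]$ is central and $c^p=[x,y^p]=1$. Put $Z=\langle c\rangle$. Whenever the commutator of two elements generates $Z$, each of them commutes with the $p$-th power of the other.

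Suppose first that $Z\not\le\langle x\rangle$. The group $L=\langle x^p,y,c\rangle$ is Abelian and normalized by $x$. It lies in $C_P(y)$, which is the kernel of the homomorphism $g\mapsto[g,y]$ and hence normal in $P$. So $L$ contains no conjugate of $x$. Since $Z\cap\langle x^p\rangle=1$, every linear character of $\langle x^p\rangle$ extends to a character $\theta$ of $L$ with $\theta(c)\ne1$, and such a $\theta$ is not fixed by $x$. This contradicts Lemma \ref{induced}.

Suppose instead that $Z\le\langle x\rangle$. Replace $(x,y)$ by a pair in $P$ for which $|x||y|$ is minimal subject to $\langle[x,y]\rangle=Z\le\langle x\rangle$. We claim that $Z\not\le\langle y\rangle$. If not, we may assume by symmetry that $|x|\ge|y|$, and $y^{|y|/p}=x^{i|x|/p}$ for some $i$. As $p$ is odd, the $p$-th power map is an endomorphism of $\langle x,y\rangle$. Hence $y'=yx^{-i|x|/|y|}$ has smaller order than $y$, while $[x,y']=[x,y]$. This contradicts minimality and proves the claim.

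Now $L=\langle x\rangle\times\langle y^p\rangle$ is Abelian and normalized by $y$. Every $g\in L$ of order $|y|$ satisfies $g^{|y|/p}\in Z$, and no conjugate of $y$ does. As before, every linear character of $\langle y^p\rangle$ has an extension to $L$ that is nontrivial on $Z$, and hence not fixed by $y$. Lemma \ref{induced}, applied to $y$, gives the final contradiction.
\end{proof}

\subsection{Abelian obstructions}
Since saturation passes to subgroups of Abelian groups, the next proposition completes the proof of Theorem \ref{introA}. Part (1) is due to MacBrough \cite{mac}; we include a short proof.

\begin{prop}\label{small}
The following groups are not saturated:
\begin{enumerate}[(1)]
\item $C_p\times C_p\times C_p$, for any prime $p$;
\item $C_5\times C_5$;
\item $C_7\times C_7\times C_q$, for any prime $q\ne7$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we specify $\cC$ and suppose that an index set $S$ realizes it.

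(1) Let $\cC$ consist of the graphs of the linear forms $\ell\colon\FF_p^2\to\FF_p$. No member contains the vertical line, so $S$ contains the graph of a function $g\colon\FF_p^2\to\FF_p$. No function $g-\ell$ is surjective. By Cauchy--Schwarz, each $g-\ell$ therefore takes equal values on at least $p^4/(p-1)>p^3+p^2$ ordered pairs of points. But the average number of such pairs over all $\ell$ is $p^2+(p^4-p^2)/p<p^3+p^2$.

(2) Let $\cC$ consist of the five nonvertical lines through $0$ in $\FF_5^2$. Then $S$ contains the graph $\{0,\pm u,\pm v\}$ of an odd function. For each $L\in\cC$ we have $S+L\ne\FF_5^2$, so two of these five points differ by an element of $L$. But every difference is a multiple of one of the four vectors $u$, $v$, $u+v$, $u-v$.

(3) In $\FF_7^2\times\ZZ/q$, let $\cC$ consist of $L\times0$ and $L\times\ZZ/q$ for all nonvertical lines $L$ through $0$. Let $S_j\subseteq\FF_7^2$ be the slice of $S$ over $j\in\ZZ/q$, and let $T$ be the union of the slices. Then every $S_j$ meets every vertical line, and $T+L\ne\FF_7^2$ for all nonvertical $L$.

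The set $T$ contains the graph of an odd function $g(x)=ax^5+bx^3+cx$, and no function $g(x)-mx$ is a permutation. The polynomials $x$ and $x^5-5\alpha x^3+5\alpha^2x$, for $\alpha\in\FF_7$, permute $\FF_7$ (the latter are Dickson polynomials; see \cite[Chapter 7]{LN}). So every such $g$ has $a=0$ and $b\ne0$. Two such functions cannot differ at just one pair $\pm x$. Hence $T$ has exactly one point over each $x\ne0$, and these six points belong to every $S_j$.

Let $L$ have slope $b+c$. On the six points, the form $y-(b+c)x$ takes the values $b(x^3-x)$, namely $0,\pm b,\pm3b$. Its image on $T$ is a proper symmetric subset of $\FF_7$, so it contains nothing more. Thus $S_j+L=T+L$ for all $j$. This says that $S+(L\times0)=S+(L\times\ZZ/q)$, contradicting $L\times0\in\cC$.
\end{proof}

\begin{example}\label{seven}
The group $C_7\times C_7$ is saturated. If $\cC$ contains at most three lines, delete from $\FF_7^2$ two opposite nonzero cosets of each of them, and two further opposite points if $0\in\cC$ and $\cC$ contains at most one line. The remaining set realizes $\cC$.

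Otherwise the transfer system is determined by the set $X$ of slopes of the lines not in $\cC$, and $|X|\le4$. We need an index set $S$ such that $S+L=\FF_7^2$ exactly when the slope of $L$ lies in $X$. The group $PGL_2(\FF_7)$ is transitive on sets of slopes of each size at most three, and it has two orbits on sets of size four, distinguished by the cross-ratio. Let $\Gamma$ be the graph of $x^3$, and let $\Gamma'=\{0,\pm(1,0),\pm(2,1),\pm(3,0)\}$. Evaluating the forms $y-mx$ gives the following table, which covers all six orbits.
\[
\begin{array}{c|c||c|c}
S&X&S&X\\\hline
\{0\}&\varnothing&\Gamma'\cup\{(0,\pm3)\}&\{\infty,2,5\}\\
\Gamma&\{\infty\}&\Gamma'\cup\{(0,\pm1)\}&\{\infty,2,3,4\}\\
\Gamma'&\{\infty,2\}&\Gamma\cup\{(0,\pm1)\}&\{\infty,3,5,6\}
\end{array}
\]
\end{example}

\section{Markings of Abelian groups}\label{sec:mark}

We obtain index sets by deleting cosets from $A$. The following notion is a variant of MacBrough's \emph{tight pairs} \cite{mac}. In particular, the idea of building a structure one prime at a time, independently of the transfer system, is his.

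\begin{definition}\label{marking}
A \emph{marking} of a finite Abelian group $A$ consists of a set of \emph{red} cosets and a set of \emph{blue} cosets of subgroups of $A$, together called \emph{marked}. We require that both sets be closed under negation and that:
\begin{enumerate}[(M1)]
\item every proper subgroup has a red coset and a blue coset, and no marked coset contains $0$;
\item a red coset contains no blue coset and no other red coset;
\item every coset $Y$ of every subgroup has a point $z$ such that each marked coset containing $z$ contains $Y$.
\end{enumerate}
\end{definition}

\begin{example}\label{cyclic}
Let $A=\ZZ/p^n$ with $p\ge5$. For $1\le k\le n$, color $\pm p^{k-1}+p^kA$ red and $\pm2p^{k-1}+p^kA$ blue. These cosets are pairwise disjoint and avoid $0$. If $0\in Y$, then $z=0$ satisfies (M3). Otherwise every marked coset that meets $Y$ contains $Y$. So this is a marking.
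\end{example}

\begin{theorem}\label{realize}
If every Sylow subgroup $A_p$ of a finite Abelian group $A$ has a marking, then every collection $\cC$ of subgroups of $A$ is realized by an index set.
\end{theorem}

\begin{proof}
Every coset $X$ in $A$ is a product of cosets $X_p$ in the groups $A_p$. Call $X$ \emph{forbidden} if it is a coset of a member of $\cC$, each $X_p$ is either marked or equal to $A_p$, and at least one $X_p$ is red. Let $S$ be the complement of the union of the forbidden cosets. This is an index set.

Any coset $Y$ disjoint from $S$ lies in a single forbidden coset. Indeed, choose $z_p\in Y_p$ as in (M3). The point $(z_p)_p$ lies in a forbidden coset $X$, and then $Y_p\subseteq X_p$ for all $p$.

Let $N\le M$, and suppose that every member of $\cC$ containing $N$ contains $M$. If a coset $Y$ of $N$ is disjoint from $S$, then it lies in a forbidden coset, whose subgroup contains $N$ and hence $M$. So $Y+M$ is disjoint from $S$. This proves that $S+N=S+M$.

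Now suppose that $C\in\cC$ contains $N$ but not $M$, and choose $p$ with $M_p\not\le C_p$. Let $X_p$ be a red coset of $C_p$. For $q\ne p$, let $X_q$ be a blue coset of $C_q$, or $A_q$ if $C_q=A_q$. The product $X$ is forbidden and $N$-invariant, so it is disjoint from $S+N$. By (M1) and (M2), no factor of $X+M$ is contained in a red coset. Therefore $X+M$ lies in no forbidden coset, and so it meets $S$. Thus $X$ meets $S+M$, and $S+N\ne S+M$.
\end{proof}

\section{The saturation conjecture in rank two}\label{sec:plane}

Throughout this section $p>10^6$ is prime and $B=\ZZ_p^2$, where $\ZZ_p$ is the ring of $p$-adic integers. All subgroups of $B$ are understood to be open, and with this convention Definition \ref{marking} applies to $B$. Our goal is to construct a marking of $B$.

A marking contains a line modulo $p^k$ in every direction for every $k$, and (M3) imposes infinitely many conditions on these lines. We take the lines from pencils whose centers lie outside $B$. Apart from a bounded number of exceptional lines, the configurations visible at any one scale then belong to a list whose length is polynomial in $p$. A single random choice handles the whole list. (Random choices also appear in MacBrough's rank two construction.)

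\subsection{The construction}

\begin{notation}
We identify $\FF_p$ with $\{0,\dots,p-1\}$. For $c\in\ZZ_p$, let $\val c$ be its valuation and let $\dig_k(c)$ be the coefficient of $p^{k-1}$ in its $p$-adic expansion. For each \emph{direction} $r\in\{0,\dots,p-1,\infty\}$, define a basis of linear forms on $B$ by
\[
\ell_r=y-rx,\quad\lambda_r=x\quad(r\ne\infty),\qquad\qquad\ell_\infty=x,\quad\lambda_\infty=y.
\]
A subgroup has \emph{depth} $k\ge1$ if its quotient is cyclic of order $p^k$. Such a subgroup is the kernel of $\ell_r-m\lambda_r$ modulo $p^k$ for a unique direction $r$ and a unique $m\in p\ZZ/p^k\ZZ$. We call these subgroups and $pB$ \emph{basic}. Every proper subgroup of $B$ is uniquely of the form $p^aN$ with $a\ge0$ and $N$ basic.
\end{notation}

We first fix some finite data. Lemmas \ref{first} and \ref{second} are proved in Section \ref{sec:random}.

\begin{lemma}\label{first}
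There are $d_r,d_r'\in\FF_p^\times$ with $d_r\ne\pm d_r'$, one pair for each direction $r$, with the following property. For each direction $r_0$, every line $\{\ell_{r_0}=\text{const}\}$ in $\FF_p^2$ has more than $40$ points $z$ such that $\ell_r(z)\notin\{\pm d_r,\pm d_r'\}$ for all $r\ne r_0$.
\end{lemma}

Put $h=(p-5)/2$. For each $r$, let $R_r=\{\rho_0,\dots,\rho_{h-1}\}$ contain one element from each pair of opposite elements of $\FF_p^\times\smallsetminus\{\pm d_r,\pm d_r'\}$. For $0\le s<p$, put
\[
\pi_r(s)=\rho_{s\bmod h},\qquad j_{r,s}=(s-\pi_r(s))\bmod p.
\]
Since $p=2h+5$, the fibers of $\pi_r$ have at most three elements, and $\pi_r(s+1)\ne\pi_r(s)$ for all $s\in\FF_p$. Since $R_r$ and $-R_r$ are disjoint, for fixed $r$ and $z\in\FF_p^2$ the equation
\begin{equation}\label{strip}
\eps\,\ell_r(z)=\pi_r(s)
\end{equation}
has at most three solutions $(s,\eps)\in\FF_p\times\{\pm1\}$, and they all have the same $\eps$.

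A \emph{digit function} is a map $F\colon\{0,\dots,p^2-1\}\to\FF_p$ of the form $F(n)=\lfloor\beta-n\alpha\rfloor\bmod p$, where $\alpha,\beta\in[0,p)$ are real.

\begin{lemma}\label{second}
There are elements $\gamma_{r,s}\ne\gamma'_{r,s}$ of $\FF_p$, one pair for each direction $r$ and each $s\in\FF_p$, with the following property. For all $z,w\in\FF_p^2$ and all digit functions $F_{+1},F_{-1}$, more than $40$ elements $t\in\FF_p$ satisfy
\[
F_\eps(r+pj_{r,s})+\eps t\,\ell_r(w)\notin\{\gamma_{r,s},\gamma'_{r,s}\}
\]
for every solution $(r,s,\eps)$ of \eqref{strip} with $r\ne\infty$ and $\ell_r(w)\ne0$.
\end{lemma}

For $k\ge2$, set $\nu_k=(-1)^kp^{\lceil k/2\rceil}$, so that
\begin{equation}\label{nu}
\nu_k\not\equiv\nu_{k'}\pmod{p^{k'}}\qquad\text{for }2\le k'<k.
\end{equation}
Define functions $f_{r,s,k}\colon B\to\ZZ_p$ by
\[
f_{r,s,k}=\frac{\ell_r-(pj_{r,s}+\nu_k)\lambda_r}{1+p\lambda_r}.
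\]
Clearing the denominator shows that the set $\{f_{r,s,k}\equiv c\bmod p^k\}$ is the coset
\begin{equation}\label{level}
\{\ell_r-m\lambda_r\equiv c\bmod p^k\},\qquad\text{where }m=pj_{r,s}+\nu_k+pc.
\end{equation}

\begin{construction}\label{cons}
The \emph{basic marked cosets} are those listed below, together with their negatives, which receive the same colors.
\begin{itemize}
\item \emph{Cosets of $pB$.} Among the points of the line $\{\ell_0=0\}$ provided by Lemma \ref{first}, choose nonzero points $u$ and $u'\ne\pm u$. Color $u+pB$ red and $u'+pB$ blue.
\item \emph{Depth $1$.} For each $r$, color $\{\ell_r\equiv d_r\bmod p\}$ red and $\{\ell_r\equiv d'_r\bmod p\}$ blue.
\item \emph{Depth $k\ge2$.} For each $r$ and $s$ and each $c\equiv\pi_r(s)\pmod p$, color $\{f_{r,s,k}\equiv c\bmod p^k\}$ red if $\dig_k(c)=\gamma_{r,s}$, and blue if $\dig_k(c)=\gamma'_{r,s}$.
\end{itemize}
The marked cosets of $B$ are the sets $p^aX$, where $a\ge0$ and $X$ is a basic marked coset. The color of $p^aX$ is that of $X$.
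\end{construction}

\subsection{Verifying the axioms}
Every basic marked coset $X$ is disjoint from $pB$, so
\begin{equation}\label{shell}
p^aX\subseteq p^aB\smallsetminus p^{a+1}B.
\end{equation}

\begin{prop}\label{M12}
Construction \ref{cons} satisfies (M1) and (M2).
\end{prop}

\begin{proof}
By \eqref{shell}, no marked coset contains $0$, and it suffices to consider basic subgroups and basic marked cosets.

For (M1), only depth $k\ge2$ needs an argument. Given $r$ and $m\in p\ZZ/p^k\ZZ$, let $s$ be the residue of $(m-\nu_k)/p$ modulo $p$. The equation for $m$ in \eqref{level} determines $c$ modulo $p^{k-1}$ and gives $c\equiv s-j_{r,s}\equiv\pi_r(s)\pmod p$. The digit $\dig_k(c)$ is free, so both colors occur.

For (M2), let $X\subseteq X'$ be basic marked cosets. We show that $X=X'$ and that they were given the same color. The image of a basic marked coset in $\FF_p^2$ is one of the points $\pm u,\pm u'$, or a line $\{\ell_r=b\}$. Here $b\in\{\pm d_r,\pm d'_r\}$ in depth $1$, and $b\in\pm R_r$ in greater depth. The cosets $\pm u+pB$ and $\pm u'+pB$ lie in no marked coset of depth $1$, by the choice of $u$ and $u'$. They lie in none of greater depth, since the subgroup of such a coset does not contain $pB$.

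Comparing images, we are left with the case in which $X$ and $X'$ have depths $k\ge k'\ge2$, the same direction $r$, and the same sign. After negating if necessary, both have the form \eqref{level}, with parameters $(s,c,m)$ and $(s',c',m')$. The inclusion gives $m\equiv m'$ and $c\equiv c'$ modulo $p^{k'}$. Note also that
\[
m\equiv ps+\nu_k,\qquad m'\equiv ps'+\nu_{k'}\pmod{p^2}.
\]
If $k=k'$, then $s=s'$ and $\dig_k(c)=\dig_k(c')$, so the cosets and their colors agree. If $k>k'=2$, then $\nu_{k'}=p$ and $p^2\mid\nu_k$, so $s=s'+1$ in $\FF_p$. This contradicts $\pi_r(s)\equiv c\equiv c'\equiv\pi_r(s')\pmod p$. If $k>k'\ge3$, then $s=s'$, and \eqref{level} gives $\nu_k\equiv\nu_{k'}\pmod{p^{k'}}$. This contradicts \eqref{nu}.
\end{proof}

We find the point in (M3) one digit at a time. Given $z,v\in B$, say that a coset $X$ of a subgroup $N$ \emph{blocks} $t\in\{0,\dots,p-1\}$ if
\[
z+tv\in X,\qquad pv\in N,\qquad v\notin N.
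\]

\begin{prop}\label{step}
Let $z\in B\smallsetminus pB$ and $0\ne v\in B$. Then there is a $t\in\{0,\dots,p-1\}$ such that $z+tv\notin pB$ and no basic marked coset blocks $t$.
\end{prop}

\begin{proof}
Write $v=p^aw$ with $w\notin pB$. Let $r_0$ be the unique direction with $\ell_{r_0}(w)\equiv0\pmod p$. Then $\lambda_{r_0}(w)$ is a unit.

We begin with the marked cosets $\eps\{f_{r,s,k}\equiv c\bmod p^k\}$ belonging to a fixed quadruple $(r,s,\eps,k)$, where $k\ge2$. The function $g(\tau)=f_{r,s,k}(\eps(z+\tau v))$ is fractional linear in $\tau\in\ZZ_p$, with denominator in $1+p\ZZ_p$. Hence
\[
g(\tau)-g(\tau')\in(\tau-\tau')\,D\,(1+p\ZZ_p),
\]
where its determinant $D$ is given by
\begin{equation}\label{det}
D=\eps\bigl(\ell_r(v)-(pj_{r,s}+\nu_k)\lambda_r(v)\bigr)+p\bigl(\ell_r(v)\lambda_r(z)-\ell_r(z)\lambda_r(v)\bigr).
\end{equation}
Suppose that one of these cosets blocks $t$. Then $g(t+p)\equiv g(t)\not\equiv g(t+1)\pmod{p^k}$, so
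\begin{equation}\label{active}
\val D=k-1.
\end{equation}
Thus $g(t)\equiv g(0)+tD\pmod{p^k}$. Reducing modulo $p$ shows that \eqref{strip} holds for the residue of $z$. Reading off the coefficient of $p^{k-1}$ shows that, in $\FF_p$,
\begin{equation}\label{digit}
\dig_k(g(0))+tD/p^{k-1}\in\{\gamma_{r,s},\gamma'_{r,s}\}.
\end{equation}
So each quadruple blocks at most two values of $t$, and for each $r$ at most three pairs $(s,\eps)$ are relevant.

\textbf{The direction $r_0$.} Fix $(s,\eps)$. By \eqref{det}, $D=\eps\lambda_{r_0}(v)(\theta-\nu_k)$ for some $\theta\in\ZZ_p$ that is independent of $k$. So \eqref{active} becomes
\[
\val(\theta-\nu_k)=k-1-a.
\]
Put $b=\val\theta$, which may be infinite. If $\lceil k/2\rceil<b$, the equation reads $\lfloor k/2\rfloor=a+1$, which has at most two solutions. If $\lceil k/2\rceil>b$, it reads $k=a+b+1$. At most two values of $k$ have $\lceil k/2\rceil=b$. Hence at most five depths occur, and the cosets of direction $r_0$ and depth at least $2$ block at most $3\cdot5\cdot2=30$ values of $t$ in total.

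\textbf{The other directions.} If $r\ne r_0$, then \eqref{det} gives $D\equiv\eps p^a\ell_r(w)\pmod{p^{a+1}}$. So \eqref{active} forces $k=a+1$. We now distinguish two cases.

\textbf{Case $a=0$.} No coset of depth at least $2$ and direction $r\ne r_0$ blocks anything. The points $z+tv$ reduce to the $p$ points of a line of direction $r_0$ in $\FF_p^2$. The cosets of depth $1$ and direction $r_0$ block nothing, since their subgroup contains $v$. By Lemma \ref{first}, more than $40$ values of $t$ are therefore not blocked in depth $1$. Of these, at most $30$ are blocked in greater depth, at most four are blocked by cosets of $pB$, and at most one has $z+tv\in pB$. So some $t$ remains.

\textbf{Case $a\ge1$.} Now $v\in pB$. Thus $z+tv\notin pB$ for all $t$, and neither the cosets of $pB$ nor those of depth $1$ block anything. The directions $r_0$ and $\infty$ together block at most $30+6$ values. For the remaining directions we have $k=a+1$ and
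\[
f_{r,s,k}=\frac{y-\nu_kx}{1+px}-(r+pj_{r,s})\,\frac{x}{1+px}.
\]
The two fractions do not depend on $r$ or $s$. Represent their values at $\eps z$ modulo $p^k$ by integers $p^{k-1}\beta_\eps$ and $p^{k-1}\alpha_\eps$ in $[0,p^k)$, and let $F_\eps$ be the digit function with parameters $\alpha_\eps,\beta_\eps$. Then $\dig_k(g(0))=F_\eps(r+pj_{r,s})$, so \eqref{digit} reads
\[
F_\eps(r+pj_{r,s})+\eps t\,\ell_r(w)\in\{\gamma_{r,s},\gamma'_{r,s}\}.
\]
By Lemma \ref{second}, more than $40$ values of $t$ satisfy none of these conditions. Again some $t$ remains.
\end{proof}

\begin{prop}\label{M3}
Construction \ref{cons} satisfies (M3), and so it is a marking of $B$.
\end{prop}

\begin{proof}
Let $Y$ be a coset of $M$, and assume first that there is a point $z_0\in Y\smallsetminus pB$. Refine the chain $M>pM>p^2M>\cdots$ to a chain $M=M_0>M_1>\cdots$ whose steps have index $p$, and choose $v_i\in M_i\smallsetminus M_{i+1}$. Define $z_{i+1}=z_i+tv_i$ recursively, taking $t$ from Proposition \ref{step}. The cosets $Y_i=z_i+M_i$ decrease to a single point $z\in Y\smallsetminus pB$.

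Suppose that a basic marked coset $X$, with subgroup $N$, contains $Y_{i+1}$. Then $z_{i+1}\in X$ and $pv_i\in M_{i+1}\le N$. As $X$ does not block the chosen $t$, we have $v_i\in N$, and so $X$ contains $Y_i$. A basic marked coset containing $z$ is open, so it contains some $Y_i$, and therefore it contains $Y_0=Y$.

For general $Y$, let $a$ be maximal with $Y\subseteq p^aB$, and apply the above to $p^{-a}Y$ to obtain a point $z\notin pB$. By \eqref{shell}, every marked coset containing $p^az$ has the form $p^aX$ with $X$ basic and $z\in X$. It therefore contains $Y$.
\end{proof}

\begin{theorem}\label{ranktwo}
Let $G$ be a finite Abelian group of rank at most two and of order prime to $6$, whose Sylow subgroups at all primes below $10^6$ are cyclic. Then every saturated $G$-transfer system is linear isometric.
\end{theorem}

\begin{proof}
Let $A$ be the character group of $G$. Its cyclic Sylow subgroups have markings by Example \ref{cyclic}. Any other Sylow subgroup is isomorphic to $\ZZ_p^2/N$ for some $p>10^6$ and some open subgroup $N$. By Proposition \ref{M3}, it is marked by the images of the marked cosets of the subgroups containing $N$. Now apply Theorem \ref{realize}.
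\end{proof}

\subsection{The two random choices}\label{sec:random}
In both proofs we use $1-\xi\ge\exp(-\xi/(1-\xi))$ for $0\le\xi<1$.

\begin{proof}[Proof of Lemma \ref{first}]
Choose the pairs $(d_r,d'_r)$ independently and uniformly among the allowed pairs. Fix a line, and let $Z$ be the number of its points with the required property. A given element of $\FF_p$ lies in $\{\pm d_r,\pm d'_r\}$ with probability at most $4/(p-1)$. Hence
\[
\EE Z\ge p\Bigl(1-\frac4{p-1}\Bigr)^p\ge p\exp\Bigl(-\frac{4p}{p-5}\Bigr)>\frac p{54.7}>\frac p{55}+40.
\]
McDiarmid's inequality \cite{mcd} states that if $Z$ is a function of $n$ independent variables, and changing any one of them changes $Z$ by at most $b$, then $\Pr(Z\le\EE Z-\sigma)\le\exp(-2\sigma^2/(nb^2))$. Here $n=p$ and $b=4$, so
\[
\Pr(Z\le40)\le\exp(-p/24200).
\]
There are $p^2+p$ lines, and $(p^2+p)\exp(-p/24200)<1$ for $p>10^6$. So some choice works for all lines.
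\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
We first count the data $(z,w,F_{+1},F_{-1})$. A digit function is determined by the position of $(\alpha,\beta)$ relative to the real lines $\beta-n\alpha=i$, where $n$ and $i$ are integers with $0\le n<p^2$ and $-p^3\le i\le p$. There are $T\le2p^5$ such lines. Their arrangement has at most $2T^2+1\le p^{11}$ vertices, edges, and regions in total. So there are at most $p^{4+22}=p^{26}$ choices of data.

Choose the pairs $(\gamma_{r,s},\gamma'_{r,s})$ independently and uniformly among pairs of distinct elements, and fix the data. At most $3p$ triples $(r,s,\eps)$ occur in the statement, and distinct triples have distinct pairs $(r,s)$. Since $\ell_r(w)\ne0$, the sets of $t$ that they exclude are independent, uniformly random two-element subsets of $\FF_p$. A given $t$ avoids all of them with probability at least
\[
\Bigl(1-\frac2p\Bigr)^{3p}\ge\exp\Bigl(-\frac{6p}{p-2}\Bigr)>\frac1{404}.
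\]
Let $Z$ be the number of such $t$.

The membership indicators of independent, uniformly random subsets of fixed sizes are negatively associated \cite{JP}. In particular, $\EE\prod g_t\le\prod\EE g_t$ for nonnegative increasing functions $g_t$ of disjoint sets of these indicators. Let $g_t$ equal $1$ if $t$ is excluded and $1/2$ otherwise, so that $\prod g_t=2^{-Z}$. By Markov's inequality,
\[
\Pr(Z\le40)\le2^{40}\,\EE\,2^{-Z}\le2^{40}\Bigl(1-\frac1{808}\Bigr)^p\le2^{40}\exp(-p/808).
\]
Since $2^{40}p^{26}\exp(-p/808)<1$ for $p>10^6$, some choice works for all data.
\end{proof}

\begin{thebibliography}{HMOO22}

\bibitem[Ait26]{aitken}
Euan Aitken.
\newblock Equivariant linear isometries and infinite little discs operads via transfer systems.
\newblock arXiv:2601.15800, 2026.

\bibitem[Ban25]{bannwart}
Julie Bannwart.
\newblock Realization of saturated transfer systems on cyclic groups of order $p^nq^m$ by linear isometries $N_\infty$-operads.
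\newblock {\em J. Homotopy Relat. Struct.}, 2025. arXiv:2311.01608.

\bibitem[Bao+25]{bao}
Linus Bao, Christy Hazel, Tia Karkos, Alice Kessler, Austin Nicolas, Kyle Ormsby, Jeremie Park, Cait Schleff, and Scotty Tilton.
\newblock Transfer systems for rank two elementary abelian groups: characteristic functions and matchstick games.
\newblock {\em Tunis. J. Math.}, 7(1):167--191, 2025.

\bibitem[BBR21]{BBR}
Scott Balchin, David Barnes, and Constanze Roitzheim.
\newblock $N_\infty$-operads and associahedra.
\newblock {\em Pacific J. Math.}, 315(2):285--304, 2021.

\bibitem[BH15]{BH}
Andrew~J. Blumberg and Michael~A. Hill.
\newblock Operadic multiplications in equivariant spectra, norms, and transfers.
\newblock {\em Adv. Math.}, 285:658--708, 2015.

\bibitem[CGM24]{CGM}
David Cheng, Carl Guo, and Haran Mouli.
\newblock The realizability problem for linear isometries and Steiner operads over cyclic groups.
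\newblock University of Michigan REU paper, 2024.

\bibitem[Gor80]{gor}
Daniel Gorenstein.
\newblock {\em Finite groups}.
\newblock Chelsea, New York, second edition, 1980.

\bibitem[HMOO22]{HMOO}
Usman Hafeez, Peter Marcus, Kyle Ormsby, and Ang\'elica~M. Osorno.
\newblock Saturated and linear isometric transfer systems for cyclic groups of order $p^mq^n$.
\newblock {\em Topology Appl.}, 317:108162, 2022. arXiv:2109.08210.

\bibitem[JP83]{JP}
Kumar Joag-Dev and Frank Proschan.
\newblock Negative association of random variables with applications.
\newblock {\em Ann. Statist.}, 11(1):286--295, 1983.

\bibitem[LN97]{LN}
Rudolf Lidl and Harald Niederreiter.
\newblock {\em Finite fields}.
\newblock Cambridge University Press, second edition, 1997.

\bibitem[Mac23]{mac}
Ethan MacBrough.
\newblock Equivariant linear isometries operads over Abelian groups.
\newblock arXiv:2311.08797, 2023.

\bibitem[McD89]{mcd}
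Colin McDiarmid.
\newblock On the method of bounded differences.
\newblock In {\em Surveys in combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.

\bibitem[Rub21]{rubin}
Jonathan Rubin.
\newblock Detecting Steiner and linear isometries operads.
\newblock {\em Glasg. Math. J.}, 63(2):307--342, 2021.

\bibitem[Xia24]{xia}
Xia.
\newblock Work of 2024 on non-Abelian groups, Corollary 3.5, as reported in \cite[\S4]{aitken} under the label [Xia24].

\end{thebibliography}
\end{document}
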